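\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\Th}{\Theta}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Sm}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\finish}{\begin{flushright}$\Box$\end{flushright}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{col}[theo]{Corollary}

\begin{document}
\title{Smooth anti-self-dual null-K\"ahler metrics\\ and holomorphic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

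\begin{abstract}
The twistor correspondence for anti-self-dual $(++--)$ metrics with a parallel
real spinor is extended from the real-analytic to the smooth category. It is
shown that every smooth solution of Dunajski's fourth order equation arises,
near each point, from holomorphic discs in $\CP^3$ with boundary on a
deformation of $\RP^3$ on which a meromorphic volume form is real. As a
consequence, every germ of a solution extends to a solution on the whole of
$\R^4$, whose conformal structure compactifies to $S^2\times S^2$. The same
method shows that every germ of a smooth anti-self-dual conformal structure in
this signature extends to one on $S^2\times S^2$ with all null geodesics closed.
\end{abstract}

\section{Introduction}
How much of anti-self-dual (ASD) geometry is captured by Penrose's twistor
construction \cite{Pe76} depends on the signature. In the Euclidean signature
the ASD equations are elliptic modulo gauge, and every solution is
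real-analytic. In the split signature $(++--)$ they are ultra-hyperbolic.
Solutions need not be analytic, and a construction which starts by complexifying
the manifold misses those which are not.

This paper is mainly concerned with {\em null-K\"ahler} metrics, that is,
$(++--)$ metrics with a non-zero parallel real spinor. They are locally of the
form \cite{B00,D02}
\begin{equation}\label{metric}
g_\Th=\d w\d x+\d z\d y-\Th_{xx}\d z^2-\Th_{yy}\d w^2+2\Th_{xy}\d w\d z .
\end{equation}
Dunajski \cite{D02} proved that $g_\Th$ is ASD, for the orientation in which
$\d w\wedge\d z$ is self-dual (SD), if and only if
\begin{equation}\label{pde}
\begin{gathered}
f_{xw}+f_{yz}+\Th_{yy}f_{xx}+\Th_{xx}f_{yy}-2\Th_{xy}f_{xy}=0,\\
\mbox{where}\quad f:=\Th_{wx}+\Th_{zy}+\Th_{xx}\Th_{yy}-\Th_{xy}^2 .
\end{gathered}
\end{equation}
He also characterised the twistor spaces of these metrics by a real section of
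$\kappa^{-1/4}$, where $\kappa$ is the canonical bundle. The first result is
local. The second is restricted to analytic metrics, although it is pointed out
in \cite{D02} that these are not generic.

Later work has gone in three directions.
\begin{itemize}
\item The local normal form was extended to all ASD conformal structures
\cite{DFK}, and to null-K\"ahler metrics in higher dimensions \cite{D22}.
\item Bogdanov, Dryuma and Manakov \cite{BDM} showed that a volume preserving
non-linear Riemann--Hilbert problem is sufficient to produce solutions of
(\ref{pde}). Yi and Santini \cite{YS} developed an inverse spectral transform
for the Cauchy problem.
\item LeBrun and Mason \cite{LM} found a smooth twistor theory for ASD
structures which are defined on all of $S^2\times S^2$ and are close to the
standard one. These are moduli spaces of holomorphic discs in $\CP^3$ with
boundary on a deformed $\RP^3$. The scalar-flat K\"ahler case is treated in
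\cite{LM}, and the Ricci-flat case by Mason \cite{Ma}.
\end{itemize}
These results leave open whether an arbitrary smooth {\em local} solution has a
complex twistor space. We shall prove that it does, and that the twistor space
can be taken to be $\CP^3$. More precisely:
\begin{itemize}
\item Every smooth solution of (\ref{pde}) is obtained, near each point, from
discs with boundary on a deformation of $\RP^3$ on which a three-form with a
fourth order pole along a plane is real (Theorem \ref{main}). This plane is the
divisor of the section of $\kappa^{-1/4}$ from \cite{D02}.
\item In the normal form (\ref{metric}) one can always take $\Th$ to be a smooth
solution of (\ref{pde}) on the whole of $\R^4$, with a conformal structure which
extends to $S^2\times S^2$ (Corollary \ref{entire}).
\item With or without a parallel spinor, every germ of a smooth ASD conformal
structure in the split signature is a germ of a LeBrun--Mason structure
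(Theorem \ref{general}).
\end{itemize}
No analyticity, decay or smallness of the given metric is assumed. To the best
of our knowledge these statements are new.

In the next Section we define the twistor data and construct from them solutions
of (\ref{pde}) on $\R^4$. The converse is harder. The twistor discs of a local
metric fill out a wedge whose edge is the real twistor space. Without
analyticity the complex structure is given only on this wedge, and it has to be
integrated smoothly up to the edge. Section \ref{SNN} contains a
Newlander--Nirenberg theorem on convex bodies with non-smooth boundary which does
this, and which also normalises a volume form with a pole. It is applied in
Section \ref{Smain}. Three standard estimates are collected in the Appendix.
Throughout, `small' and `close' refer to the $C^\infty$ topology, and $D$ is the
closed unit disc.

\section{Solutions on $\R^4$ from holomorphic discs}\label{Sdiscs}
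Let $[\pi_0:\pi_1:\om^0:\om^1]$ be homogeneous coordinates on $\CP^3$ which are
real on $\RP^3$, and let $\Pi$ be the plane $\pi_1=0$. We shall use a meromorphic
three-form $\Om_0$ with a fourth order pole along $\Pi$, written in three charts.
\begin{itemize}
\item If $(\pi_0,\pi_1,\om)=(1,t,W)$, then
$\Om_0=t^{-4}\d t\wedge\d W^0\wedge\d W^1$.
\item If $(\pi_0,\pi_1,\om)=(\cos\alpha,\sin\alpha,a)$, where
$(\alpha,a)\sim(\alpha+\pi,-a)$, then
\[
\Om_0=s^{-4}\d\alpha\wedge\d a^0\wedge\d a^1,\qquad s:=\sin\alpha .
\]
\item If $(\pi_0,\pi_1)=\big((\zeta+1)/2,(\zeta-1)/2i\big)$, then $(\zeta,\om)$
are coordinates on an affine chart $\C^3$, and
\[
\Om_0=\ell^{-4}\vol,\qquad \vol:=\d\zeta\wedge\d\om^0\wedge\d\om^1,\qquad
\ell:=(i/8)^{1/4}(\zeta-1).
\]
\end{itemize}
Here $\zeta=e^{2i\alpha}$, and
$\RP^3\cap\C^3=\{|\zeta|=1,\ \om=\zeta\bar\om\}$. A point $X=(w,z,x,y)$ of flat
space corresponds to the line $\om^0=w\pi_0+y\pi_1$, $\om^1=z\pi_0-x\pi_1$. One
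hemisphere of this line is
\begin{equation}\label{flat}
Z_0(X,\zeta)=(\zeta,\ \zeta\xi+\bar\xi),\qquad \zeta\in D,\qquad
\xi:=\tfrac12(w-iy,\ z+ix)\in\C^2 .
\end{equation}
On it $\om-\zeta\bar\om=(1-|\zeta|^2)\bar\xi$, so $Z_0$ is a diffeomorphism over
$|\zeta|<1$.

The following is Theorem C of \cite{LM} together with the construction of discs
in its proof, with the orientation reversed. The continuity and the local
uniqueness are those of the inverse function theorem by which the discs are
found.
\begin{theo}{\em\cite{LM}}\label{LMth}
Let $P\subset\CP^3$ be a smooth submanifold close to $\RP^3$. The hemispheres
bounded by oriented real lines deform, continuously with $P$, to a smooth family
of holomorphic discs $D_p$, $p\in{\cal M}_P\cong S^2\times S^2$, with boundary on
$P$. This family contains every such disc which is close to a hemisphere, and
the interiors of its discs smoothly foliate $\CP^3\setminus P$. The manifold
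${\cal M}_P$ carries a smooth ASD conformal structure with all null geodesics
closed. Its $\alpha$-surfaces are the sets of discs whose boundaries pass through
a given point of $P$.
\end{theo}

\subsection{Twistor data}
Let $\phi_c$ be the flow of the holomorphic vector field
$\sin^4\!\alpha\,\p_\alpha$ for a small complex time $c$. The quotient
$(\phi_c(\alpha)-\alpha)/s^4=c+O(c^2)$ is holomorphic in $(\alpha,c)$. Consider
small real functions $(\gamma,v^0,v^1)$ of real $(\alpha,a)$. We always assume
that $\gamma$ is even and $v$ is odd under $(\alpha,a)\mapsto(\alpha+\pi,-a)$.
They define an embedding
\begin{equation}\label{graph}
(\alpha,a)\longmapsto\big(\phi_{i\gamma}(\alpha),\ a+is^4v\big),
\end{equation}
which pulls $\Om_0$ back to
\[
(s^{-4}\d\alpha+i\,\d\gamma)\wedge\big(\d a^0+i\,\d(s^4v^0)\big)\wedge
\big(\d a^1+i\,\d(s^4v^1)\big).
\]
This form is real if and only if
\begin{equation}\label{constraint}
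\frac{\p\gamma}{\p\alpha}+\frac{\p v^0}{\p a^0}+\frac{\p v^1}{\p a^1}
=\frac{\p(\gamma,\,s^4v^0,\,s^4v^1)}{\p(\alpha,\,a^0,\,a^1)} .
\end{equation}
\begin{defi}
A null-K\"ahler slice is the image $P$ of $\RP^3$ under {\em(\ref{graph})},
where $(\gamma,v)$ is a small smooth solution of {\em(\ref{constraint})}
supported in $|a|\leq1$. The map is extended by the identity outside this set.
\end{defi}
This is modelled on Theorem D of \cite{LM}, where scalar-flat K\"ahler metrics
are described by the reality of a three-form with a double pole along a quadric.
That quadric has no real points, whereas here the pole meets $P$.

Local solutions of (\ref{constraint}) can be cut off.
\begin{lemma}\label{cutoff}
Fix $0<r_1\leq1/10$ and put $Q_n=\{|a^0|,|a^1|\leq nr_1\}$. Every sufficiently
small solution of {\em(\ref{constraint})} on $Q_3$ agrees on $Q_1$ with a
solution supported in $|a|\leq1$, which tends to zero with the given one.
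\end{lemma}
{\bf Proof:} Take an even cut-off function $\chi(a)$, equal to $1$ on $Q_2$ and
supported inside $Q_3$. Replace $\gamma,v^1$ by $\chi\gamma,\chi v^1$. Then
(\ref{constraint}) is a linear first order equation for $v^0$, which differs from
$\p v^0/\p a^0=0$ by small terms supported in $Q_3$. Solve it along
characteristics with the initial value $\chi v^0$ on $a^0=0$. By uniqueness the
solution is odd, agrees with the old $v^0$ on $Q_1$, and vanishes for
$|a^1|\geq3r_1$. It equals a function $k(\alpha,a^1)$ for $a^0\geq3r_1$, and
therefore $-k(\alpha+\pi,-a^1)$ for $a^0\leq-3r_1$.

Integrate (\ref{constraint}) over $0\leq\alpha\leq2\pi$, $a\in Q_3$. The right
hand side gives zero by Stokes' theorem, so $\int k\,\d\alpha\,\d a^1=0$. Hence
$k=\p_\alpha k_1+\p_{a^1}k_2$, where $k_1,k_2$ are small, $2\pi$-periodic in
$\alpha$ and supported in $|a^1|\leq3r_1$. Let $\chi_1(a^0)$ fall from $1$ to $0$
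within $(4r_1,5r_1)$, and let $\chi_2(a^0)$ do so within $(6r_1,7r_1)$. For
$a^0\geq3r_1$ redefine
\[
(\gamma,v^0,v^1)=\big(-\chi_1'k_1,\ \ \chi_1\p_\alpha k_1+\chi_2\p_{a^1}k_2,\ \
-\chi_2'k_2\big).
\]
The left hand side of (\ref{constraint}) vanishes. So does the right hand side,
because near each point either $\gamma$ or $v^1$ is identically zero. Extend to
$a^0\leq-3r_1$ by symmetry.
\finish

\subsection{Recovering the potential}
The potential will be read off the expansion of the twistor curves at $\Pi$, as
is done for analytic hyper-K\"ahler metrics in \cite{DM00}.
\begin{prop}\label{inverse}
Let $P$ be a null-K\"ahler slice. For each $(w,z,x,y)\in\R^4$ there is a unique
disc $D_p$ whose oriented boundary passes through $(t,W)=(0,w,z)$ in the
direction $(1,y,-x)$. This defines an open embedding $\R^4\subset{\cal M}_P$.
There is a smooth real function $\Th$ on $\R^4$ such that along these discs
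\begin{equation}\label{expansion}
W^0=w+ty-t^2\Th_x+O(t^3),\qquad W^1=z-tx-t^2\Th_y+O(t^3).
\end{equation}
It solves {\em(\ref{pde})}, and $g_\Th$ represents the conformal structure of
${\cal M}_P$.
\end{prop}
{\bf Proof:} We first show that a disc $D_p\not\subset\Pi$ meets $\Pi$ exactly
once, transversally and on its boundary. Lift the disc to a holomorphic map
$Y:D\rightarrow\C^4$ close to a hemisphere $\zeta Y_0+\bar Y_0$, $Y_0\in\C^4$. The
embedding (\ref{graph}) multiplies $\pi_1$ by a smooth function close to $1$.
Therefore $\pi_1(Y)\in\zeta^{1/2}e^{i\vartheta}\R$ on $|\zeta|=1$, for a smooth
real function $\vartheta$ on the circle. Let $H$ be holomorphic in the disc with
$\mathrm{Im}\,H=\vartheta$ on the circle. Then $k=e^{-H}\pi_1(Y)$ satisfies
$k=\zeta\bar k$ there, and comparing Fourier coefficients gives
$k=c\zeta+\bar c$. This proves the claim.

Consider the circle bundle of pairs $(p,u)$ with $u\in\p D_p$. Taking the tangent
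to $\p D_p$ at $u$ maps it to the bundle of oriented tangent directions of $P$.
This map is a diffeomorphism for $\RP^3$, and hence for $P$. Along $\Pi$ the slice
$P$ agrees with $\RP^3$ to third order, so the disc in the statement exists and
is unique. By the first paragraph the map $\R^4\rightarrow{\cal M}_P$ is
injective. It is an immersion because, at the points in question, the
hypersurface $u\in\Pi$ is transverse to the circle fibres.

Along such a disc $W$ has a formal Taylor series in $t$,
\[
W^0=w+ty-t^2T^0+\dots,\qquad W^1=z-tx-t^2T^1+\dots .
\]
The coefficients are smooth on $\R^4$, and $T^0,T^1$ are real because of the third
order contact. Taking $\d$ on $\R^4$ at fixed $t$, write
$\d W^0\wedge\d W^1=\sum_n t^n\Sm_n$. Parametrise the discs by $\Psi(X,\zeta)$,
fix $X$, and consider the one-form on $D$
\[
\eta=\big(\p_\zeta\hook\Psi^*\Om_0\big)\big|_{T_X\R^4}\,\d\zeta
\]
with values in complex two-forms at $X$. It is holomorphic inside $D$. It is
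smooth and real on the circle, except at the one point mapped to $\Pi$, where it
has the asymptotic expansion $\sum_nt^{n-4}\Sm_n\d t$. By reflection $\eta$ is a
rational one-form on $\CP^1$ with a single pole. Its residue $\Sm_3$ must
therefore vanish. The coefficient of $\d x\wedge\d y$ in $\Sm_3$ is
$T^1_x-T^0_y$. Thus $T^0=\Th_x$ and $T^1=\Th_y$ for a smooth $\Th$ on $\R^4$.

For $\zeta$ on the circle, the two-form $\eta(\p_\zeta)$ has the tangent plane of
an $\alpha$-surface in its kernel, so it is SD. Hence every $\Sm_n$ is SD. Put
\begin{equation}\label{coframe}
e^1=\d x-\Th_{yy}\d w+\Th_{xy}\d z,\qquad e^2=\d y+\Th_{xy}\d w-\Th_{xx}\d z,
\end{equation}
so that $g_\Th=\d w\,e^1+\d z\,e^2$. From (\ref{expansion}),
\[
\Sm_0=\d w\wedge\d z,\qquad\Sm_1=-\d w\wedge e^1-\d z\wedge e^2,\qquad
\Sm_2=e^1\wedge e^2\pmod{\Sm_0}.
\]
These span the SD two-forms of $g_\Th$. The SD two-forms determine a conformal
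structure, so $g_\Th$ represents that of ${\cal M}_P$. It is therefore ASD, and
(\ref{pde}) holds.
\finish

\section{A Newlander--Nirenberg theorem on convex bodies}\label{SNN}
Small deformations of a complex structure were integrated up to a smooth strictly
pseudoconvex boundary by Hamilton \cite{Ha77}, and up to a $C^2$ one by Gan and
Gong \cite{GG} and Shi \cite{Sh}; see also \cite{GS}. We need a boundary with an
edge, and a volume form whose pole touches this edge. As in these papers, the
proof is a Nash--Moser iteration. The idea of avoiding boundary estimates by
solving $\db$ on thin neighbourhoods of a closed set comes from the linear theory
of Dufresnoy \cite{Du79}.

In this section $u=(u_1,u_2,u_3)$ are linear coordinates on $\C^3$,
$\vol=\d u_1\wedge\d u_2\wedge\d u_3$, $\ell$ is any non-zero holomorphic
polynomial, and $\Om_0=\ell^{-4}\vol$. The $C^m$ norm on $\C^3$ is $|\cdot|_m$,
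and $K(\ep)$ is the open $\ep$-neighbourhood of $K$. For a given $\ep$ we put
\[
\|k\|_{j,U}=\max_{i\leq j}\ \ep^i\sup_U|\nabla^ik|,\qquad
\|k\|_j=\|k\|_{j,\C^3}.
\]
\begin{defi}
A compact set $K\subset\C^3$ with non-empty interior is stably convex if $F(K)$
is convex for every diffeomorphism $F$ of $\C^3$ with $|F-\id|_2$ sufficiently
small.
\end{defi}
\begin{theo}\label{NN}
Let $K$ be stably convex, and let $E$ be a smooth complex three-form on $\C^3$
with compact support. Assume that on $\mathrm{int}K\setminus\{\ell=0\}$ the form
$\Om=\Om_0+E$ is decomposable, and that there either
\begin{itemize}
\item[{\em(A)}] $\ell=1$ and $\d\Om=\theta\wedge\Om$ for some one-form $\theta$, or
\item[{\em(B)}] $\d\Om=0$.
\end{itemize}
If $E$ is small enough, there is a smooth diffeomorphism $F$ of $\C^3$ such that
on $K\setminus\{\ell=0\}$ the form $F^*\Om_0$ is a nowhere vanishing multiple of
$\Om$ in case {\em(A)}, and equals $\Om$ in case {\em(B)}. The map $F$ is the
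identity outside $K(1)$, agrees with the identity to third order along
$\{\ell=0\}$, and can be chosen to tend to the identity as $E\rightarrow0$.
\end{theo}
We first solve the linearised problem up to a quadratic error.
\begin{lemma}\label{step}
There is an absolute constant $c$ with the following property. Let $K$ be compact
and convex, contain a ball of radius $r_0$, and lie in $|u|\leq R_0$. Let
$\Om_0+E$ be decomposable and satisfy {\em(A)} or {\em(B)} as above. Put
\[
\delta=\sup_K|E|,\qquad b_m=\ep^m|E|_m,\qquad 0<\ep<1/4,
\]
and assume that $\delta$ is small in terms of $\ell$ and $R_0$. Then there are a
$(1,0)$ vector field $V$ and a function $\psi$, both smooth and supported in
$K(\ep)$, with $\psi=0$ in case {\em(B)}, such that for all $j\geq0$ and $m\geq2$
\begin{align}
\|V\|_j+\|\psi\|_j&\leq C\ep^{-c}(\delta+b_m),\label{est1}\\
\sup_K\big|E-\d(V\hook\vol)-\psi\,\vol\big|&\leq
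C\ep^{-c}\big((\delta+b_m)^2+b_m\big).\label{est2}
\end{align}
The constant $C$ depends only on $j,m,r_0,R_0$ and $\ell$.
\end{lemma}
{\bf Proof:} Write $\Delta_1=\delta+b_m$ and $\Delta_2=\Delta_1^2+b_m$. Decompose
$E$ into types, with $E^{3,0}=e\,\vol$. Decomposability means that
\[
\ell^4\Om=(1+\ell^4e)(\d u_1+\varphi_1)\wedge(\d u_2+\varphi_2)\wedge
(\d u_3+\varphi_3).
\]
The coefficients of the $(0,1)$-forms $\varphi_i$ are, up to sign, those of
$\ell^4(1+\ell^4e)^{-1}E^{2,1}$. Hence on $K$ the components $E^{1,2}$ and
$E^{0,3}$ are smooth functions of $(u,e,E^{2,1})$, respectively quadratic and
cubic in $E^{2,1}$.

In case (B) we have $\d E=0$ on $K$. In case (A) we may add multiples of
$\d u_i+\varphi_i$ to $\theta$, and so take it to be of type $(0,1)$. Then
$(\d E)^{3,1}=(1+e)\theta\wedge\vol$ and $(\d E)^{2,2}=\theta\wedge E^{2,1}$,
which gives $|(\d E)^{2,2}|\leq C|E||\nabla E|$. In both cases
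$\db E^{2,1}=(\d E)^{2,2}-\p E^{1,2}$, and $\ep|\nabla E|\leq C\Delta_1$ on $K$ by
(\ref{extrap}). Therefore
\begin{equation}\label{quadratic}
|E^{1,2}|+|E^{0,3}|+\ep|\db E^{2,1}|\leq C\Delta_1^2\qquad\mbox{on }K.
\end{equation}
Let $S$ be the smoothing operator at scale $\ep$ from the Appendix. By
(\ref{smooth}) and (\ref{quadratic}), the forms $SE$, $\ep\db SE^{2,1}$ and, in
case (B), $\ep\,\d SE$ are bounded on $K$ by $C\Delta_1$, $C\Delta_2$ and $Cb_m$
respectively. Their derivatives of order $i\geq m$ are bounded everywhere by
$C\ep^{-i}b_m$. So (\ref{extrap}) gives, for every $j$,
\[
\|SE\|_{j,K(4\ep)}\leq C\Delta_1,\qquad
\ep\|\db SE^{2,1}\|_{j,K(4\ep)}\leq C\Delta_2,
\]
and in case (B) also $\ep\|\d SE\|_{j,K(4\ep)}\leq C\Delta_2$.

Say that a form is $O_i$ on a set if all its norms $\|\cdot\|_j$ on that set are
at most $C\ep^{-c}\Delta_i$, where $c$ is an absolute constant which may increase
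from line to line. By (\ref{dbar1}) and (\ref{dbar2}),
\[
SE^{2,1}=\db\beta+\varrho\qquad\mbox{on }K(3\ep),
\]
with a $(2,0)$-form $\beta=O_1$ and with $\varrho=O_2$. Define $h=O_1$ by
$h\,\vol=SE^{3,0}-\p\beta$. Then
\[
E-\d\beta-h\,\vol=(E-SE)^{3,0}+(E-SE)^{2,1}+\varrho+E^{1,2}+E^{0,3}
\]
is bounded by $C\ep^{-c}\Delta_2$ on $K$. In case (A) take $V\hook\vol=\beta$ and
$\psi=h$.

In case (B) we have $\db(h\,\vol)=(\d SE)^{3,1}-\p\varrho=O_2$. By (\ref{dbar1}),
on $K(2\ep)$ the function $h$ differs by $O_2$ from a holomorphic function
$h'=O_1$. Radial integration from a point of the convex set $K$ gives a
holomorphic two-form $\beta'=O_1$ with $\d\beta'=h'\vol$. Take
$V\hook\vol=\beta+\beta'$ and $\psi=0$.

Finally multiply $V$ and $\psi$ by a function which is $1$ near $K$, is supported
in $K(\ep)$, and has norms $\|\cdot\|_j\leq C$. None of the choices made depends
on $j$ or $m$.
\finish
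{\bf Proof of Theorem \ref{NN}:} For a small $(1,0)$ vector field $V$ with
compact support, $G=\id+\ell^4V$ is a diffeomorphism which fixes $\{\ell=0\}$ to
third order. We have
\begin{equation}\label{pull}
G^*\Om_0=\Om_0+\d(V\hook\vol)+Q(u,V,\nabla V),
\end{equation}
where $Q$ has no pole, is smooth in its arguments, and is
$O(|V|^2+|\nabla V|^2)$. Indeed, the linear term is given by Cartan's formula.
Moreover $\d(\ell^4V)$ is divisible by $\ell^3$, and $(\ell\circ G)/\ell$ equals
$1+\ell^3V(\ell)$ up to a multiple of $\ell^7$ which is at least quadratic in $V$.
So every non-linear term of $\ell^4G^*\Om_0$ contains the factor $\ell^6$.

Take $V,\psi$ from Lemma \ref{step}, and define $K'=G(K)$ and $E'$ by
$G^*(\Om_0+E')=(1-\psi)\Om$. The form $\Om_0+E'$ is decomposable and satisfies (A)
or (B) on $K'$. By (\ref{pull}),
\begin{equation}\label{new}
G^*E'=\big(E-\d(V\hook\vol)-\psi\,\vol\big)-\psi E-Q .
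\end{equation}
Suppose that $\ep$ is small, that $|E|_0\leq1$, and that
$\|V\|_j+\|\psi\|_j\leq C_j\ep^3$ for all $j$. Then the norms
$\|\nabla G^{\pm1}\|_j$ are bounded independently of $\ep$, and
$\|E\|_m\leq C_m(1+b_m)$ by interpolation. After enlarging $c$, formulae
(\ref{est1}), (\ref{est2}) and (\ref{new}) give, for all $m\geq2$,
\begin{align}
\sup_{K'}|E'|&\leq C_m\ep^{-c}\big((\delta+b_m)^2+b_m\big),\label{it1}\\
\ep^m|E'|_m&\leq C_m(1+b_m),\label{it2}\\
|E'|_0&\leq(1+C\ep)|E|_0+C\ep.\label{it3}
\end{align}

Iterate this step, starting from $(K_0,E_0)=(K,E)$, with
$\ep_{k+1}=\ep_k^{3/2}$. Put $F_0=\id$ and $F_{k+1}=G_k\circ F_k$, so that
$K_k=F_k(K)$. Let $\delta_k=\sup_{K_k}|E_k|$ and $b_{k,m}=\ep_k^m|E_k|_m$. Fix an
integer $j_0\geq2$, an integer $\mu\geq2c+j_0+3$, and $m_0=6\mu+2$. We claim that
if $\ep_0$ is small and $|E|_{m_0}\leq\ep_0^{2\mu}$, then for all $k$
\begin{equation}\label{ind}
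\delta_k\leq\ep_k^\mu,\qquad b_{k,m_0}\leq\ep_k^{2\mu},\qquad|E_k|_0\leq1,\qquad
|F_k-\id|_{j_0}\leq\ep_0^{1/2}.
\end{equation}
Assume this up to $k$. By stable convexity $K_k$ is convex, with $r_0$ and $R_0$
independent of $k$. Estimate (\ref{est1}) with $m=m_0$ gives
$\|V_k\|_j+\|\psi_k\|_j\leq C_j\ep_k^{j_0+1}$ for all $j$. So
(\ref{it1})--(\ref{it3}) apply, with constants independent of $k$ and $\ep_0$.
They yield $\delta_{k+1}\leq C\ep_k^{2\mu-c}\leq\ep_{k+1}^\mu$ and
\begin{equation}\label{high}
b_{k+1,m}\leq C_m\ep_k^{m/2}(1+b_{k,m}).
\end{equation}
In particular $b_{k+1,m_0}\leq C\ep_k^{3\mu+1}\leq\ep_{k+1}^{2\mu}$. The last two
bounds in (\ref{ind}) follow from (\ref{it3}) and from
$|F_{k+1}-F_k|_{j_0}\leq C\ep_k$, because $\sum\ep_k\leq2\ep_0$. This proves the
claim.

It remains to prove convergence in $C^\infty$. By (\ref{high}), for each $m$ the
sequence $b_{k,m}$ is bounded, and then it is $O(\ep_k^{m/3})$. Suppose that
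$\delta_k=O(\ep_k^n)$ for some $n\geq\mu$. Taking $m=6n$ in (\ref{it1}) gives
\[
\delta_{k+1}=O(\ep_k^{2n-c})=O(\ep_{k+1}^{n+1}),
\]
since $n\geq2c+3$. Thus $\delta_k$ decays faster than every power of $\ep_k$. By
(\ref{est1}) with $m$ large, so does $|V_k|_j$ for each $j$. If the derivatives of
$F_k-\id$ of order less than $j$ are bounded, the chain rule gives
\[
|F_{k+1}-F_k|_j\leq C_j|V_k|_j\big(1+|F_k-\id|_j\big).
\]
By induction on $j$, the maps $F_k$ converge in $C^\infty$ to a diffeomorphism
$F$ with $|F-\id|_{j_0}\leq\ep_0^{1/2}$. Letting $k\rightarrow\infty$ in
\[
F_k^*(\Om_0+E_k)=\prod_{i<k}(1-\psi_i\circ F_i)\ \Om
\]
gives the assertion on $K\setminus\{\ell=0\}$. The behaviour of $F$ outside $K(1)$
and along $\{\ell=0\}$ is inherited from the $G_k$. Since $j_0$ can be taken large
and $\ep_0$ small, $F$ can be chosen to tend to the identity with $E\rightarrow0$.
\finish

\section{Twistor theory of smooth ASD metrics}\label{Smain}
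We return to the chart $(\zeta,\om)$. The set $\RP^3\cap\C^3$ contains straight
lines, so the wedge swept out by the discs (\ref{flat}) has to be bent before
Theorem \ref{NN} can be used. This is done by the volume preserving automorphism
of $\C^3$
\[
u=\big(\zeta-(\om^0)^2-(\om^1)^2,\ \om^0,\ \om^1\big).
\]
Put $N=\om-\zeta\bar\om$.
\begin{lemma}\label{body}
There are $0<r<1<R$ and a set $K$, stably convex in the coordinates $u$, such that
\[
Z_0(\{|\xi|\leq r\}\times D)\subset K\subset\{|N|\leq R(1-|\zeta|^2)\}.
\]
\end{lemma}
{\bf Proof:} Expanding $|N|^2$ and $|u_1|^2$ gives
\begin{align*}
\rho:=|\zeta|^2-1+|N|^2
&=|u_1|^2-1+(1+|\zeta|^2)|\om|^2-|(\om^0)^2+(\om^1)^2|^2\\
&=|u_1|^2-1+(1+|u_1|^2)|\om|^2+O(|\om|^4).
\end{align*}
So $\rho$ has a positive definite real Hessian on the ellipsoid
${\cal E}=\{|u_1|^2+\Lambda|\om|^2\leq4\}$ if $\Lambda$ is large. For $R$ large
the same holds uniformly for the functions
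$\rho_n=\rho+R^{-1}\mathrm{Re}(n_0N^0+n_1N^1)$, where $n\in\C^2$ and $|n|\leq1$.
Let
\[
K=\{u\in{\cal E}:\ \rho_n\leq0\ \mbox{for all}\ n\}
={\cal E}\cap\{|N|^2+R^{-1}|N|\leq1-|\zeta|^2\}.
\]
If $|F-\id|_2$ is small, then $F({\cal E})$ is convex and every
$\rho_n\circ F^{-1}$ is convex on it. So $F(K)$ is convex. The second inclusion
is clear. The first holds for small $r$, because $|N|=(1-|\zeta|^2)|\xi|$ and
$|\om|\leq2|\xi|$ on the discs (\ref{flat}).
\finish

\subsection{Embedding the correspondence space}
Let $g$ be a smooth ASD metric near $0\in\R^4$. We treat two cases together,
labelled as in Theorem \ref{NN}.

{\bf (A)} The metric is arbitrary. Choose a real null tetrad $e^{AA'}$, let
$\nabla\pi$ be the covariant differential of the spinor
$\pi=(\pi_0,\pi_1)$, and parametrise $\pi$ by $\zeta$ as in Section \ref{Sdiscs}.
Put
\[
\nu=2i(\pi_0\nabla\pi_1-\pi_1\nabla\pi_0)\wedge(e^{0A'}\pi_{A'})\wedge
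(e^{1A'}\pi_{A'}).
\]
After a linear change of coordinates, the last two factors equal
$\pi_0\d w+\pi_1\d y$ and $\pi_0\d z-\pi_1\d x$ at the origin. In this case we set
$\ell=1$ and $\Om_0=\vol$.

{\bf (B)} The metric is $g_\Th$, and the 2-jet of $\Th$ vanishes at the origin.
Now $\ell$ and $\Om_0$ are as in Section \ref{Sdiscs}, and with the notation
(\ref{coframe}) we put
\[
\nu=\big(\d\zeta+2i\pi_1^2(f_y\d w-f_x\d z)\big)\wedge(\pi_0\d w+\pi_1e^2)\wedge
(\pi_0\d z-\pi_1e^1).
\]
Let $\lambda=\pi_0/\pi_1$. Up to sign, $\ell^{-4}\nu$ is the contraction of
$\d w\wedge\d z\wedge\d x\wedge\d y\wedge\d\lambda$ with the Lax pair of
\cite{D02},
\[
\p_w-\Th_{xy}\p_y+\Th_{yy}\p_x-\lambda\p_y+f_y\p_\lambda,\qquad
\p_z+\Th_{xx}\p_y-\Th_{xy}\p_x+\lambda\p_x-f_x\p_\lambda .
\]
These vector fields commute and are divergence-free, so $\ell^{-4}\nu$ is closed.
Also $\d w\wedge e^1+\d z\wedge e^2=\d w\wedge\d x+\d z\wedge\d y$. Hence, with
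$\nu_0:=Z_0^*\vol$,
\begin{equation}\label{caseB}
\d(\ell^{-4}\nu)=0,\qquad\nu=\nu_0+O(\pi_1^2).
\end{equation}

In both cases $\nu$ is decomposable and polynomial in $\zeta$. Its kernel is
spanned by $\p_{\bar\zeta}$ and the twistor distribution. The obstruction to
involutivity of this kernel is the SD Weyl spinor \cite{Pe76}, by a computation
which does not use analyticity. So $\d\nu=\theta\wedge\nu$ for some $\theta$. On
$|\zeta|=1$ the kernel is spanned by $\p_{\bar\zeta}$ and the tangent planes of a
real foliation, whose leaves are the lifted $\alpha$-surfaces.

Let $g_\sigma$ be $\sigma^{-2}$ times the pull-back of $g$ by $X\mapsto\sigma X$.
In case (B) its potential is $\Th_\sigma(X)=\sigma^{-2}\Th(\sigma X)$. From now on
$\nu$ refers to $g_\sigma$, with the rescaled tetrad. As $\sigma\rightarrow0$ it
tends to $\nu_0$ in $C^\infty$ on compact sets.

\begin{prop}\label{embed}
Let $U=\{|\xi|<r/2\}$. For small $\sigma>0$ there are a diffeomorphism $F$ of
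$\CP^3$ and a smooth map $\Psi:U\times D\rightarrow\C^3$, tending to $\id$ and to
$Z_0$ as $\sigma\rightarrow0$, such that
\begin{itemize}
\item each $\Psi(X,\cdot)$ is a holomorphic disc with boundary on $F(\RP^3)$;
\item $\Psi$ is constant along the lifted $\alpha$-surfaces of $g_\sigma$ in
$U\times S^1$.
\end{itemize}
In case {\em(B)}, moreover,
\begin{itemize}
\item $F$ agrees with the identity to third order along $\Pi$;
\item $F^*\Om_0=\Om_0$ at the points of $\RP^3\setminus\Pi$ with $|a|\leq r$;
\item the boundary curves of $\Psi(X,\cdot)$ and $Z_0(X,\cdot)$ agree to first
order at $\zeta=1$.
\end{itemize}
\end{prop}
{\bf Proof:} Let ${\cal B}=\{|\xi|\leq R+3\}$. All limits are taken as
$\sigma\rightarrow0$.

{\em Step 1: real first integrals.} On $\R^4\times S^1$ use $\alpha$ and
\[
\begin{aligned}
a&=(w\cos\alpha+y\sin\alpha,\ z\cos\alpha-x\sin\alpha),\\
b&=(y\cos\alpha-w\sin\alpha,\ -x\cos\alpha-z\sin\alpha)
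\end{aligned}
\]
as coordinates, with $(\alpha,a,b)\sim(\alpha+\pi,-a,-b)$. The boundary value of
$Z_0$ is $q_0=(\alpha,a)$, and its fibres are the flat leaves. For small $\sigma$
the leaves through ${\cal B}\times S^1$ contain graphs over a large ball in the
$b$-plane. Follow each leaf to the transversal $b=0$ and apply $q_0$. This gives
a smooth map $q:{\cal B}\times S^1\rightarrow\RP^3\cap\C^3$ which is constant
along the leaves and tends to $q_0$.

In case (B) we adjust $q$. By (\ref{caseB}) the derivatives of $q_0$ along the
leaves are $O(s^2)$. So the set $s=0$ is a union of leaves, and $q=q_0+O(s^2)$. On
the transversal $\nu=h\nu_0$, where $h(\alpha,a)=1+O(s^2)$ is smooth and tends to
$1$. It is real, because $\ell^{-4}\nu$ and $\ell^{-4}\nu_0$ are real for real
$\lambda$. Compose $q$ with the map
\[
(\alpha,a^0,a^1)\longmapsto\Big(\alpha,\ \int_0^{a^0}h\,\d a^0,\ a^1\Big),
\]
which respects the identification. Now $q^*\Om_0$ and $\ell^{-4}\nu$ agree on the
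transversal. Both are closed and have the leaves in their kernels. Therefore
\begin{equation}\label{bdry}
q^*\Om_0=\ell^{-4}\nu\quad\mbox{on }{\cal B}\times(S^1\setminus\{1\}),
\qquad q=q_0+O(s^2).
\end{equation}

{\em Step 2: extension into the discs.} Let $\chi\in C_c^\infty(\R)$ equal $1$
near $0$. Expand the $\C^3$-valued function $q$ as $\sum c_n(X)\zeta^n$, and set
\[
Z(X,\zeta)=\sum_{n\geq0}c_n(X)\zeta^n+
\sum_{n<0}c_n(X)\zeta^n\chi(n\log|\zeta|).
\]
The $j$th derivatives of the factor multiplying $c_n$ are $O((1+|n|)^j)$ on $D$.
So $q\mapsto Z$ is continuous in $C^\infty$, and $Z\rightarrow Z_0$.

Call a function or form on ${\cal B}\times D$ {\em negligible} if it vanishes to
infinite order on $|\zeta|=1$ and tends to zero in $C^\infty$. By Taylor's
theorem each of its derivatives is then $o(1)(1-|\zeta|)^n$ for every $n$. The
derivative $\p_{\bar\zeta}Z$ is negligible, since every term of the series is
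holomorphic near the circle. We shall use the following remark twice. If
$k\rightarrow0$ vanishes on $|\zeta|=1$ and $\p_{\bar\zeta}k$ is negligible, then
$k$ is negligible, because the Cauchy--Riemann equations determine its normal
derivatives from the tangential ones.

We have $\nu_0(\p_\zeta,\p_{\bar\xi^0},\p_{\bar\xi^1})=1$. So the kernel of $\nu$
is spanned by $\p_{\bar\zeta}$ and two fields $L_A$ which equal $\p_{\xi^A}$
modulo $\p_\zeta,\p_{\bar\xi^0},\p_{\bar\xi^1}$ and have coefficients holomorphic
in $\zeta$. The functions $L_AZ$ vanish on $|\zeta|=1$ by Step 1, and
$\p_{\bar\zeta}L_AZ=L_A\p_{\bar\zeta}Z$. Hence they are negligible. Let $J$ be the
ratio of the values of $Z^*\vol$ and $\nu$ on
$(\p_\zeta,\p_{\bar\xi^0},\p_{\bar\xi^1})$. Then $J\rightarrow1$, and both
$\p_{\bar\zeta}J$ and $J\nu-Z^*\vol$ are negligible.

{\em Step 3: passing to the wedge.} The functions $N\circ Z$ and
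$1-|\zeta\circ Z|^2$ vanish on $|\zeta|=1$, because $q$ takes values in $\RP^3$.
Divided by $1-|\zeta|^2$ they are smooth, and tend to $\bar\xi$ and $1$
respectively. Therefore $Z=Z_0\circ\Phi$, where the smooth map
$\Phi:{\cal B}\times D\rightarrow\R^4\times D$ is given by
\[
\zeta\circ\Phi=\zeta\circ Z,\qquad
\bar\xi\circ\Phi=\frac{N\circ Z}{1-|\zeta\circ Z|^2}.
\]
This map tends to the identity and preserves $|\zeta|=1$. So it is an embedding
whose image contains $\{|\xi|\leq R+2\}\times D$.

Put $\tilde\nu=J\nu$ in case (A) and $\tilde\nu=\ell^{-4}\nu$ in case (B). Then
$\tilde\nu-Z^*\Om_0$ is negligible. In case (A) this was shown in Step 2. In case
(B), $(\ell\circ Z)^4-J\ell^4$ vanishes on $|\zeta|=1$ by (\ref{bdry}), and so is
negligible by the remark. The claim then follows from
\[
\tilde\nu-Z^*\Om_0=
\frac{\big((\ell\circ Z)^4-J\ell^4\big)\nu+\ell^4(J\nu-Z^*\vol)}
{\ell^4(\ell\circ Z)^4},
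\]
as $|\ell|$ and $|\ell\circ Z|$ are bounded below by a constant times
$1-|\zeta|$.

On the open wedge $Z_0(\{|\xi|<R+2\}\times\mathrm{int}D)$ define
$\Om=(Z^{-1})^*\tilde\nu$. This form is decomposable and satisfies (A) or (B) of
Theorem \ref{NN}. Multiply $\Om-\Om_0$ by a function of $\xi\circ Z_0^{-1}$ which
is $1$ for $|\xi|\leq R$ and $0$ for $|\xi|\geq R+1$. Extend the product by zero,
and call it $E$. Each derivative of $Z_0^{-1}$ grows at most like a power of
$(1-|\zeta|)^{-1}$. Hence $E$ is a smooth compactly supported form on $\C^3$
which vanishes on $|\zeta|=1$, and $E\rightarrow0$. By Lemma \ref{body},
$\Om=\Om_0+E$ on $K\cap\{|\zeta|<1\}$, and this set contains $\mathrm{int}K$.

{\em Step 4: correction.} Let $F$ be given by Theorem \ref{NN}, applied in the
coordinates $u$, and extend it by the identity to $\CP^3$. Put $\Psi=F\circ Z$.
For small $\sigma$ we have $Z(U\times D)\subset K$ by Lemma \ref{body}. So on
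$U\times\mathrm{int}D$ the form $\Psi^*\vol$ is a nowhere vanishing multiple of
$\nu$. The components of $\Psi$ are therefore annihilated by the kernel of $\nu$,
and in particular by $\p_{\bar\zeta}$. The boundary value of $\Psi$ is
$F\circ q$, which gives the first two assertions. The third is a part of Theorem
\ref{NN}. The fourth holds because the points in question lie in $K$ and $E$
vanishes at them. The fifth follows from the third and from (\ref{bdry}).
\finish

\begin{theo}\label{general}
Every point of a smooth ASD four-manifold of signature $(++--)$ has a
neighbourhood which is conformally diffeomorphic to an open subset of
${\cal M}_P\cong S^2\times S^2$, for some $P$ which can be taken arbitrarily close
to $\RP^3$.
\end{theo}
{\bf Proof:} Apply Proposition \ref{embed} with $\sigma$ small. Let $P$ be any
submanifold close to $\RP^3$ which contains the boundaries of the discs
$\Psi(X,\cdot)$ for $X$ near $0$, for example $P=F(\RP^3)$. These discs are close
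to hemispheres, so by Theorem \ref{LMth} each is a disc $D_{p(X)}$ of the family.
Near $(0,0)$ the map $\Psi$ is a local diffeomorphism into $\CP^3\setminus P$, and
it takes the fibres $X=\mathrm{const}$ to the leaves of the foliation by discs.
Hence $X\mapsto p(X)$ is a local diffeomorphism. It maps $\alpha$-surfaces into
$\alpha$-surfaces, because $\Psi$ is constant along their lifts. Every null vector
is tangent to an $\alpha$-surface, so the map preserves null cones and is
conformal.
\finish

\subsection{The null-K\"ahler correspondence}
We can now prove the main result.
\begin{theo}\label{main}
Every null-K\"ahler slice $P\subset\CP^3$ determines, by {\em(\ref{expansion})},
a smooth solution $\Th_P$ of {\em(\ref{pde})} on $\R^4$. The conformal structure
of the ASD null-K\"ahler metric $g_{\Th_P}$ extends to an ASD structure on
$S^2\times S^2$ with all null geodesics closed.

Conversely, every smooth ASD null-K\"ahler metric arises in this way near each
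point, up to a constant factor. More precisely, let $\Th$ be a smooth solution of
{\em(\ref{pde})} near the origin, with vanishing 2-jet there. Then for every
small $\sigma>0$ there is a null-K\"ahler slice $P$ such that
$g_{\Th_\sigma}=g_{\Th_P}$ near the origin.
\end{theo}
{\bf Proof:} The first part is Proposition \ref{inverse} together with Theorem
\ref{LMth}.\\
{\bf Converse.} The condition on the 2-jet is no restriction. Write the metric in
the form (\ref{metric}) and translate the given point to the origin. Terms of
$\Th$ which are affine in $(x,y)$ do not affect $g_\Th$, and can be dropped. What
remains of the 2-jet is a quadratic form $T(x,y)$. In the coordinates
\begin{equation}\label{linear}
\big(w,\ z,\ x-T_{yy}w+T_{xy}z,\ y+T_{xy}w-T_{xx}z\big)
\end{equation}
the metric has the form (\ref{metric}) with the potential $\Th-T$.

Take $F$ and $\Psi$ from case (B) of Proposition \ref{embed}. Since $F$ agrees
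with the identity to third order along $\Pi$, for real $(\alpha,a)$ with
$|a|\leq r$ we can write
\[
F(\alpha,a)=\big(\phi_c(\alpha),\ a+s^4k\big),
\]
where $c$ and $k=(k^0,k^1)$ are small smooth complex functions of $(\alpha,a)$.
Introduce the new real coordinates $\alpha'=\phi_{\mathrm{Re}\,c}(\alpha)$ and
$a'=a+s^4\,\mathrm{Re}\,k$. In terms of them $F$ takes the form (\ref{graph}),
with
\[
\gamma=\mathrm{Im}\,c,\qquad v=(\sin\alpha/\sin\alpha')^4\,\mathrm{Im}\,k .
\]
These functions are smooth and tend to zero with $\sigma$. They satisfy
(\ref{constraint}) for $|a'|\leq r/2$, because there $F^*\Om_0=\Om_0$, which is
real on $\RP^3$. Lemma \ref{cutoff} with $r_1=r/10$ gives a null-K\"ahler slice
$P$ which contains the part $|a'|\leq r_1$ of $F(\RP^3)$.

The boundary of $Z_0(0,\cdot)$ is the circle $a=0$. So for small $\sigma$ the
slice $P$ contains the boundary of $\Psi(X,\cdot)$ for all $X$ near $0$. By the
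proof of Theorem \ref{general}, $X\mapsto p(X)\in{\cal M}_P$ is conformal near
$0$. By the last assertion of Proposition \ref{embed}, the boundary of $D_{p(X)}$
passes through $(0,w,z)$ in the direction $(1,y,-x)$. Thus $X\mapsto p(X)$ is the
embedding of Proposition \ref{inverse}, and $g_{\Th_\sigma}$ is proportional to
$g_{\Th_P}$ near $0$. The coefficient of $\d w\d x$ is $1$ in both metrics, so
they are equal.
\finish
\begin{col}\label{entire}
Let $\Th$ be a smooth solution of {\em(\ref{pde})} on an open subset of $\R^4$.
Near any point of this set, $\Th$ coincides with a smooth solution defined on the
whole of $\R^4$, whose conformal structure extends to an ASD structure on
$S^2\times S^2$.
\end{col}
{\bf Proof:} Normalise $\Th$ as in the last proof. Near the origin
$\Th_\sigma-\Th_P$ is affine in $(x,y)$, with coefficients depending on $(w,z)$.
Extend these coefficients to $\R^2$ by a cut-off, and add the resulting function
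to $\Th_P$. The metric is unchanged, so we obtain a solution on $\R^4$ which
equals $\Th_\sigma$ near $0$. The rescaling, the translation, the subtraction of
the 2-jet and the change (\ref{linear}) are all defined on the whole of $\R^4$,
and can be undone.
\finish
{\bf Remarks}
\begin{itemize}
\item The proof of Lemma \ref{cutoff} shows that small $\gamma$ and $v^1$ can be
prescribed freely near $a=0$, together with $v^0$ on $a^0=0$. So, up to the
normalisations above, the general smooth local solution of (\ref{pde}) is
generated by two free real functions of three variables and one of two variables.
Different data can give the same germ.
\item The components of $\Psi$ are three independent eigenfunctions of the Lax
pair, holomorphic in a half-plane of $\lambda$ and smooth up to the real axis.
Their complex conjugates serve for the other half-plane. Such pairs of
eigenfunctions are the starting point of the dressing method \cite{BDM,YS}.
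Proposition \ref{embed} shows that they exist locally for every smooth solution.
\item Corollary \ref{entire} has content for analytic solutions too. For example,
$\Th=(wx+zy)^{-1}$ solves (\ref{pde}) with $f=0$ and is singular on a cone. Its
germ at any point off the cone extends to a smooth solution on $\R^4$. The
extension is not unique, and we do not claim that it can be chosen Ricci-flat.
\item By Theorem \ref{general}, the condition that all null geodesics be closed
places no local restriction on an ASD conformal structure.
\end{itemize}

\section{Appendix--three estimates}
The notation is that of Lemma \ref{step}, and the constants do not depend on
$\ep$.

{\em Smoothing.} Take a Schwartz function on $\C^3$ whose Fourier transform has
compact support and equals $1$ near the origin. Let $S$ be the convolution with
this function, rescaled to width $\ep$ and total integral one. Then $S$ commutes
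with $\p$ and $\db$, preserves types, and satisfies the usual bounds
\begin{equation}\label{smooth}
|E-SE|_j\leq C\ep^{m-j}|E|_m\quad(j\leq m),\qquad
|SE|_j\leq C\ep^{m-j}|E|_m\quad(j\geq m).
\end{equation}

{\em Extrapolation.} For every smooth $k$ on $\C^3$ and every $m\geq1$,
\begin{equation}\label{extrap}
\|k\|_{m,K(4\ep)}\leq C\Big(\sup_K|k|+\ep^m\sup_{\C^3}|\nabla^mk|\Big).
\end{equation}
Indeed, let $u\in K(4\ep)$. By convexity $K$ contains a ball of radius $\ep r_0$
within distance $C\ep$ of $u$. On this ball the Taylor polynomial of $k$ at $u$ of
degree $m-1$ is bounded by the right hand side of (\ref{extrap}). Now rescale by
$\ep$ and use the equivalence of norms on polynomials of bounded degree.

{\em The $\db$ equation.} Let $n=2$ or $3$, $U'=K(n\ep)$ and $U=K((n+1)\ep)$. Let
$\eta$ be a $(p,q)$-form on $U$, with $q=0$ or $1$, all of whose derivatives are
bounded. Then $\eta=\eta'+\varrho$, where $\db\eta'=0$ and
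\begin{equation}\label{dbar1}
\|\varrho\|_{j,U'}\leq C\ep^{-3}\|\db\eta\|_{j+1,U}\qquad\mbox{for all }j.
\end{equation}
If $q=1$, then $\eta'=\db\beta$ with
\begin{equation}\label{dbar2}
\|\beta\|_{j,U'}\leq C\ep^{-3}\|\eta\|_{j+1,U}\qquad\mbox{for all }j.
\end{equation}
To see this, let $\eta'$ be the $L^2(U)$ projection of $\eta$ onto the kernel of
$\db$. On a bounded convex domain every $\db$-closed $L^2$ form of type $(p,q)$,
$q\geq1$, is $\db$-exact, with an $L^2$ bound depending only on the diameter
\cite{Ho65}. Hence $\|\varrho\|_{L^2}\leq C\|\db\eta\|_{L^2}$, and we can take
$\|\beta\|_{L^2}\leq C\|\eta\|_{L^2}$. If $\db^*$ is the formal adjoint, then
$\db^*\varrho=0$. So the Laplacians of $\varrho$ and $\beta$ are constant
multiples of $\db^*\db\eta$ and $\db^*\eta$. The interior estimates for the
Laplacian on balls of radius $\ep$ in $\R^6$ now give (\ref{dbar1}) and
(\ref{dbar2}).

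\end{document}
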